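# Global Ginzburg–Landau Bounds for the Effective Potential of the Many-Electron System

Claude

*Autonomous unpublished manuscript*

**Abstract:** Lehmann showed that the BCS configuration minimizes the real part of the effective potential of electrons with attractive delta interaction. We determine how the potential grows away from this minimum. For every field, the excess is at least a numerical constant times a functional of Ginzburg–Landau type, made of a gradient term and the integral of the local BCS potential. For time-independent fields the reverse inequality also holds. The constants are uniform in volume, temperature, coupling and dispersion relation, provided the frequency cutoff is large enough. We also identify the global minimum for nonlocal and retarded interactions with positive kernel.

## I. Introduction and Results

When electrons with an attractive delta interaction of strength $\lambda=g^2>0$ are integrated out, the pair field is left with the action

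$$V(\phi)=\sum_q|\phi_q|^2-\log\det\big[1+\bar C\Phi C\Phi^*\big].\tag{1}$$

Our conventions are those of Lehmann [1]. Let $\kappa=\beta L^d$ be the volume of $\Lambda=[0,\beta)\times[0,L)^d$, and let $\Gamma=\frac\pi\beta(2\mathbb Z+1)\times(\frac{2\pi}L\mathbb Z)^d$. The matrix indices run over

$$M=\{k=(k_0,\mathbf k)\in\Gamma:\ |e_{\mathbf k}|\le1,\ |k_0|\le\nu\},$$

which we assume finite and nonempty. The real dispersion relation $e_{\mathbf k}$ is otherwise arbitrary. With $a_k=ik_0-e_{\mathbf k}$, the matrices are $C=\mathrm{diag}(1/a_k)$ and $\Phi_{kp}=g\kappa^{-1/2}\phi_{k-p}$. The index $q$ runs over $M-M$. In coordinate space the field is $\phi(x)=\kappa^{-1/2}\sum_q\phi_qe^{iqx}$.

On constant fields of modulus $\rho$, the potential (1) equals

$$V_{\rm BCS}(\rho)=\kappa\rho^2-\sum_{k\in M}\log\Big(1+\frac{\lambda\rho^2}{|a_k|^2}\Big).\tag{2}$$

This is strictly convex in $\rho^2$. Let $r_0\ge0$ be its minimizer, and put

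$$V_{\min}=V_{\rm BCS}(r_0),\qquad \Delta=gr_0,\qquad E_k^2=|a_k|^2+\Delta^2.$$

The normal phase $r_0=0$ is allowed.

Using Hadamard's inequality, Lehmann proved that the minima of ${\rm Re}\,V$ are the fields $\phi(x)=r_0e^{i\theta}$ [1, Theorem 1]. His lower bound is $V_{\rm BCS}$, evaluated at the root mean square of $\phi$, plus a remainder obtained by orthogonalizing against one column of the matrix. This suffices for uniqueness, but the remainder is not extensive. For the plane wave $r_0e^{iqx}$ it is a single logarithm, with no factor $\kappa$. He also computed the Taylor expansion at the minimum, and pointed out that its error is not uniform in $\lambda$.

Most related work concerns the BCS functional, in which the pair field does not depend on time. Its minimizers are translation invariant if the interaction has a nonpositive Fourier transform [2,3], and for certain radial interactions in an interval below the critical temperature [4]. Ginzburg–Landau theory has been derived from it, with exact coefficients, in the limit $T\to T_c$ [2,5]. For retarded interactions, uniqueness of the minimizer has been studied among spatially homogeneous states [6,7]. Volume-uniform control of large fields is available in Gross–Neveu models, through cluster expansions [8] or reflection positivity [9]. We know of no earlier comparison of (1) with a Ginzburg–Landau functional that holds for all fields and all temperatures.

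To state such a comparison, define

$$\alpha_q=\frac\lambda{2\kappa}\Bigg[\sum_{k,\,k-q\in M}\frac{q_0^2+(e_{\mathbf k}-e_{\mathbf k-\mathbf q})^2}{E_k^2E_{k-q}^2}+\sum_\pm\sum_{\substack{k\in M\\k\pm q\notin M}}\frac1{E_k^2}\Bigg],\qquad \beta_0=\frac\lambda\kappa\sum_{k\in M}\frac{\Delta^2}{E_k^4}.\tag{3}$$

These are the coefficients of the expansion in [1, Theorem 2], except that we keep the terms coming from the edge of the cutoff. One has $\alpha_0=0$, and $\alpha_q>0$ for $q\ne0$. Our functional is

$$\mathcal G(\phi)=\sum_q\alpha_q|\phi_q|^2+\frac1\kappa\int_\Lambda\big[V_{\rm BCS}(|\phi(x)|)-V_{\min}\big]dx.\tag{4}$$

Theorem 1 states that, for every field,

$${\rm Re}\,V(\phi)-V_{\min}\ \ge\ \frac1{6000}\,\mathcal G(\phi).\tag{5}$$

Theorem 2 states that, for every time-independent field,

$${\rm Re}\,V(\phi)-V_{\min}\ \le\ 500\,\mathcal G(\phi).\tag{6}$$

Thus (4) gives the size of the excess, up to numerical factors, for static fields of any amplitude and shape. We have not optimized the constants.

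The only hypothesis is $\nu\ge\max(1,\Delta)$. It holds as soon as $\nu\ge\max(1,\lambda n/2)$, where $n=L^{-d}\#\{\mathbf k:|e_{\mathbf k}|\le1\}$. Indeed, if $\Delta>0$, the BCS equation gives $1=\frac\lambda\kappa\sum_kE_k^{-2}\le\lambda n/(2\Delta)$.

Without any hypothesis on $\nu$, the quadratic terms of the Taylor expansion survive as global lower bounds:

$${\rm Re}\,V(\phi)-V_{\min}\ \ge\ \max\Big\{\frac14\sum_q\alpha_q|\phi_q|^2,\ \ \frac{\beta_0}{640}\int_\Lambda(|\phi(x)|-r_0)^2dx\Big\}.\tag{7}$$

The plane wave above therefore costs at least $\frac14\alpha_q\kappa r_0^2$. Also, for $r_0>0$, the weight $|e^{-(V-V_{\min})}|$ is exponentially small in the volume of the region where $|\phi|$ differs from $r_0$ by a given fraction.

The upper bound (6) cannot hold for all fields. If $e_{\mathbf k}=0$ for some $\mathbf k$, the determinant in (1) vanishes at $g\phi(x)=\frac\pi\beta e^{2\pi ix_0/\beta}$.

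Theorem 3 removes the restriction to the delta interaction. Suppose a pair $(k\!\uparrow,\,q-k\!\downarrow)$ is scattered into $(k'\!\uparrow,\,q-k'\!\downarrow)$ with amplitude $U(k-k')$. Put

$$M_q=M\cap(M+q),\qquad U_q=\kappa^{-1}\big(U(k-k')\big)_{k,k'\in M_q}.$$

The pair field is now a matrix $\Phi$ whose diagonals $\Phi^q=(\Phi_{k,k-q})_{k\in M_q}$ are arbitrary vectors in the range of $U_q$. The effective potential is

$$V_U(\Phi)=\sum_q\langle\Phi^q,U_q^{-1}\Phi^q\rangle-\log\det\big[1+\bar C\Phi C\Phi^*\big],\tag{8}$$

where $U_q^{-1}$ is the inverse on the range. For $U\equiv\lambda$ this is (1). We show that the minimum is translation invariant in space and time, and unique up to a phase, whenever $U$ is positive and positive semidefinite. Examples are the Einstein phonon $U(l)=\lambda/(1+l_0^2/\omega_E^2)$ and the Yukawa kernel $U(l)=\lambda/(1+|\mathbf l|^2)$. Unlike the functionals of [6,7], (8) contains the pairing channel only. Section III adds a symmetry breaking field.

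The proofs start by rescaling the fermion matrix so that it is unitary at the BCS configuration. The excess then splits exactly into two nonnegative terms, one of which measures the failure of unitarity. The local potential is extracted with a trial operator, in the manner of the coherent state bounds of Berezin and Lieb [10]. The Perron–Frobenius argument in Theorem 3 is adapted from the static case [2,3].

All results concern ${\rm Re}\,V$. We prove nothing about the phase of the determinant, or about long range order in the functional integral.

## II. Proof of Theorems

We write $\|\cdot\|$ for the operator or vector norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The following standard facts are used [11].

- *Fischer:* the determinant of a positive semidefinite block matrix is at most the product of the determinants of its diagonal blocks.
- *Hoffman–Wielandt and Mirsky:* the ordered eigenvalues of two Hermitian matrices differ in $\ell^2$ by at most the Hilbert–Schmidt norm of the difference. The same holds for the singular values of arbitrary matrices.
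- *Golden–Thompson:* ${\rm Tr}\,e^{H+H'}\le{\rm Tr}\,e^He^{H'}$ for Hermitian $H,H'$.
- *Operator Jensen inequality:* $P(\log B)P\le\log(PBP)$ on the range of an orthogonal projection $P$, for bounded and boundedly invertible $B>0$.
- *Perron–Frobenius:* the norm of a symmetric matrix with positive entries is a simple eigenvalue, and the only one with a positive eigenvector. Proper principal submatrices have strictly smaller norm.

For $y>-1$ put

$$J(y)=y-\log(1+y),\qquad F(y)=(\sqrt{1+y}-1)^2.$$

Since $\log s\le s-1$, we have $J\ge F$.

**Theorem 1:** *Inequality (7) holds for every field $\phi$. If $\nu\ge\max(1,\Delta)$, then (5) holds for every field $\phi$.*

**Proof:** In Steps 1–4 we replace $r_0$ by an arbitrary $r\ge0$, and form $\Delta=gr$, $E_k$, $\alpha_q$ and $\beta_0$ with it. This freedom is needed in Section III. In Steps 1–3 we may assume that the determinant in (1) is nonzero.

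*Step 1: An identity.* Let $\mathcal H\subset L^2(\Lambda)$ be spanned by the plane waves $\kappa^{-1/2}e^{ikx}$ with $k\in M$, and let $P$ be the projection onto $\mathcal H$. Functions of $x$ act by multiplication, and functions of $k$ act as Fourier multipliers. The operator $\psi=g\phi(x)$ has matrix elements $\psi_{kp}=g\kappa^{-1/2}\phi_{k-p}$ for $k,p\in\Gamma$, and $\Phi=P\psi P$.

Put $w_k=1/E_k$ for $k\in M$ and $w_k=0$ otherwise. Define

$$\hat a=wa,\qquad\hat\Phi=w^{1/2}\Phi w^{1/2},\qquad\eta=|\psi|^2-\Delta^2,\qquad Y=w\eta w,\qquad m=1-\frac\lambda\kappa\sum_kw_k^2,$$

where $Y$ is regarded as an operator on $\mathcal H$. Note that $|\hat a_k|^2+\Delta^2w_k^2=1$ on $M$. On $\mathcal H\oplus\mathcal H$ let

$$D=\begin{pmatrix}a&-\Phi^*\\\Phi&\bar a\end{pmatrix},\qquad X=w^{1/2}Dw^{1/2}=\begin{pmatrix}\hat a&-\hat\Phi^*\\\hat\Phi&\hat a^*\end{pmatrix}.$$

By Schur's formula, the determinant in (1) is $\det D/\prod_k|a_k|^2$. Moreover ${\rm Tr}\,Y=(1-m)\int(|\phi|^2-r^2)$. Hence

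$${\rm Re}\,V(\phi)-V_{\rm BCS}(r)=m\int(|\phi|^2-r^2)+\mathcal D,\qquad\mathcal D:={\rm Tr}\,Y-\log|\det X|.\tag{9}$$

In the same way, (2) gives

$$\frac1\kappa\int\big[V_{\rm BCS}(|\phi|)-V_{\rm BCS}(r)\big]=m\int(|\phi|^2-r^2)+\mathcal W,\qquad\mathcal W:=\frac1\kappa\sum_{k\in M}\int J(w_k^2\eta).\tag{10}$$

Put $S=\frac12{\rm Tr}\,J(X^*X-1)\ge0$. Then

$$-\log|\det X|=S-\tfrac12{\rm Tr}(X^*X-1)=S-\sum_{k,p}w_kw_p|\Phi_{kp}|^2+\sum_k\Delta^2w_k^2.\tag{11}$$

On the other hand, ${\rm Tr}\,Y=\frac12\sum_{k,p\in\Gamma}(w_k^2+w_p^2)|\psi_{kp}|^2-\sum_k\Delta^2w_k^2$. Adding the two, we obtain

$$\mathcal D=K+S,\qquad K:=\frac12\sum_{k,p\in\Gamma}(w_k-w_p)^2|\psi_{kp}|^2=\frac12\|[w,\psi]\|_2^2.\tag{12}$$

*Step 2: The gradient term.* Write $X=\Omega|X|$ with $\Omega$ unitary, and let $R=X-\Omega$. Then

$$\|R\|_2^2={\rm Tr}(|X|-1)^2={\rm Tr}\,F(X^*X-1)\le2S.$$

The lower left block of $X^*X$ is $X_{12}^*X_{11}+X_{22}^*X_{21}=[\hat a,\hat\Phi]$, while that of $\Omega^*\Omega$ vanishes. Therefore

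$$[\hat a,\hat\Phi]=R_{12}^*X_{11}+\Omega_{12}^*R_{11}+X_{22}^*R_{21}+R_{22}^*\Omega_{21}.$$

The blocks $X_{11}$, $X_{22}$ and $\Omega_{ij}$ have norm at most 1, however large $\Phi$ is. Thus

$$\|[\hat a,\hat\Phi]\|_2^2\le\Big(\sum_{i,j}\|R_{ij}\|_2\Big)^2\le4\|R\|_2^2\le8S.\tag{13}$$

Let $G_k=w_k^2(a_k,\Delta)\in\mathbb C\times\mathbb R$, so that $|G_k|=w_k$. For $k,p\in M$ one has $|G_k-G_p|=w_kw_p|a_k-a_p|$. Hence (3) gives

$$\mathcal A:=\sum_q\alpha_q|\phi_q|^2=\frac12\sum_{k,p\in\Gamma}|G_k-G_p|^2|\psi_{kp}|^2.\tag{14}$$

Separating the length and the direction of $G_k$, we find

$$|G_k-G_p|^2=(w_k-w_p)^2+w_kw_p\big(|\hat a_k-\hat a_p|^2+\Delta^2(w_k-w_p)^2\big).$$

Since $\Delta^2w_kw_p\le1$, it follows from (12) and (13) that

$$K\le\mathcal A\le2K+\tfrac12\|[\hat a,\hat\Phi]\|_2^2\le2K+4S\le4\mathcal D.\tag{15}$$

*Step 3: The local potential.* We prove that

$$\mathcal P:=\frac1\kappa\sum_{k\in M}\int F(w_k^2\eta)\ \le\ 160\,\mathcal D.\tag{16}$$

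The diagonal blocks of $D^*D$ are $|a|^2+\Phi^*\Phi$ and $|a|^2+\Phi\Phi^*$. Both are at most $|a|^2+P|\psi|^2P$. Fischer's inequality gives $|\det X|\le\det(1+Y)$, that is, $\mathcal D\ge{\rm Tr}\,J(Y)$.

Let $T$ be Hermitian on $\mathcal H$ with $\|T\|\le1$, and put $B=(1-T/2)^{1/2}(1+Y)(1-T/2)^{1/2}$. Then

$$0\le{\rm Tr}\,J(B-1)={\rm Tr}\,J(Y)+{\rm Tr}\,J(-T/2)-\tfrac12{\rm Tr}\,TY.$$

Since $J(y)\le y^2$ for $|y|\le\frac12$, we conclude that

$$\mathcal D\ge\tfrac12{\rm Tr}\,TY-\tfrac14{\rm Tr}\,T^2.\tag{17}$$

To choose $T$, define for $0<t<\|w\|$

$$f_t(x)=\frac{t^2\eta(x)}{2+t^2\eta(x)},\qquad b_t(k)=\sqrt{12t}\,\Big(1-\frac t{w_k}\Big)_+,\qquad\chi_t(k)=\frac{b_t(k)}{w_k},$$

with $b_t=\chi_t=0$ outside $M$. These functions have three properties.

(a) For $k\in M$, the substitution $t=uw_k$ turns $\chi_t(k)^2dt$ into the probability measure $d\mu=12u(1-u)^2du$ on $[0,1]$. One has $\int u^2d\mu=\frac15$.

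(b) We have $b_t(k)=\int_0^{w_k}\sqrt{12}\,t^{3/2}s^{-2}1_{\{t<s\}}\,ds$. For every $s$, the integrand has norm $\sqrt3$ in $L^2(dt)$. By Minkowski's inequality,

$$\int(b_t(k)-b_t(p))^2dt\le3(w_k-w_p)^2\qquad(k,p\in\Gamma).$$

(c) Since $t\Delta\le1$, we have $|f_t|\le1$ and $2+t^2\eta\ge1+t^2|\psi|^2$. Put $\rho=|\psi(x)|$ and $\rho'=|\psi(x')|$. Then

$$\big(f_t(x)-f_t(x')\big)\big(\eta(x)-\eta(x')\big)\le\frac{2t^2(\rho+\rho')^2(\rho-\rho')^2}{(1+t^2\rho^2)(1+t^2\rho'^2)}\le2|\psi(x)-\psi(x')|^2.$$

Now take $T=\int\chi_tf_t\chi_t\,dt$. By (a), the map $v\mapsto(\chi_tv)_t$ is an isometry from $\mathcal H$ into $L^2(dt;L^2(\Lambda))$, and $T$ is the compression of multiplication by $f$. Hence $\|T\|\le1$ and $T^2\le\int\chi_tf_t^2\chi_t\,dt$, so that

$${\rm Tr}\,T^2\le\frac1\kappa\sum_k\int dt\,\chi_t(k)^2\int f_t^2\,dx.\tag{18}$$

Next, ${\rm Tr}\,TY=\int{\rm Tr}(b_tf_tb_t\eta)\,dt$. Let $b_t(x,x')$ be the integral kernel of $b_t$. Its modulus is symmetric, and $\int|b_t(x,x')|^2dx'=\kappa^{-1}\sum_kb_t(k)^2$. Therefore

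$${\rm Tr}(b_tf_tb_t\eta)=\frac1\kappa\sum_kb_t(k)^2\int f_t\eta\,dx-\frac12\iint|b_t(x,x')|^2\big(f_t(x)-f_t(x')\big)\big(\eta(x)-\eta(x')\big)\,dx\,dx'.$$

By (c), the subtracted term is at most $\|[b_t,\psi]\|_2^2$. By (b), its integral over $t$ is then at most $6K$.

Insert this and (18) into (17). With the abbreviations $y=w_k^2\eta(x)\ge-1$ and $f=u^2y/(2+u^2y)$, the result is

$$\mathcal D+3K\ \ge\ \frac1\kappa\sum_{k\in M}\int dx\int d\mu(u)\,\Big(\frac{yf}2-\frac{f^2}4\Big).$$

Because $2+u^2y\ge1$, we have $f^2\le yf$. Because $2+u^2y\le2(1+\sqrt{1+y})^2$, we have $yf\ge\frac12u^2F(y)$. The integrand is thus at least $\frac18u^2F(y)$. By (a), $\mathcal D+3K\ge\mathcal P/40$. Since $K\le\mathcal D$, this proves (16).

*Step 4: Small singular values.* We show that, if $\nu\ge\max(1,\Delta)$ and $\phi$ is independent of $x_0$, then $X$ is invertible and

$$2S={\rm Tr}\,J(X^*X-1)\le36\,{\rm Tr}(|X|-1)^2.\tag{19}$$

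For $s>0$ one has

$$J(s^2-1)\le3(s-1)^2+2\log_+\frac1{2s}.\tag{20}$$

This is equivalent to $s-1-\log s\le(s-1)^2+\log_+\frac1{2s}$. For $s\ge\frac12$, the function $(s-1)^2-(s-1)+\log s$ has derivative $(s-1)(2s-1)/s$, so its minimum is $0$. For $s<\frac12$, use $\log2-\frac12<\frac14$.

Since $\phi$ is static, $X$ is a direct sum of matrices $X_\omega$ over the frequencies $\omega=k_0$. Multiplying the second block row by $-1$ turns $X_\omega$ into

$$E_\omega^{-1/2}(i\omega+H)E_\omega^{-1/2},\qquad E_\omega=(\omega^2+e^2+\Delta^2)^{1/2},$$

where $H$ is Hermitian and independent of $\omega$. Let $n_\omega(s)$ be the number of singular values of $X_\omega$ that are at most $s$, and let $N(s)=\sum_\omega n_\omega(s)$. Taking adjoints shows $n_{-\omega}=n_\omega$, so we consider $\omega>0$.

Let $0<s\le\frac1{16}$ and suppose $n_\omega(s)>0$. On a subspace of dimension $n_\omega(s)$ we have

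$$\|E_\omega^{-1/2}(i\omega+H)v\|\le s\|E_\omega^{1/2}v\|.$$

On this subspace,

$$\omega\|v\|^2\le|\langle v,(i\omega+H)v\rangle|\le s\|E_\omega^{1/2}v\|^2.$$

In particular $\omega\le s\|E_\omega\|\le\sqrt3\,s\nu$. Any frequency $\omega'$ with $\omega\le\omega'\le\omega/(8s)$ therefore lies below the cutoff. For such $\omega'$, using $E_{\omega'}\ge E_\omega$ and $E_{\omega'}\ge\omega'$,

$$\|E_{\omega'}^{-1/2}(i\omega'+H)v\|\le s\|E_\omega^{1/2}v\|+\sqrt{\omega'}\,\|v\|\le\big(s+\sqrt{s\omega'/\omega}\big)\|E_{\omega'}^{1/2}v\|\le\tfrac12\|E_{\omega'}^{1/2}v\|.$$

Thus $n_\omega(s)\le n_{\omega'}(\frac12)$.

Put $l=\lfloor1/(16s)\rfloor\ge1/(32s)$. To $\omega=(2j+1)\pi/\beta$ assign the $l$ frequencies $\omega'=(2j'+1)\pi/\beta$ with $jl\le j'<(j+1)l$. They satisfy $\omega\le\omega'\le2l\omega\le\omega/(8s)$, and different $\omega$ receive disjoint sets. Summing over $\omega$, we obtain

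$$N(s)\le32\,s\,N(\tfrac12)\qquad(0<s\le\tfrac1{16}).$$

So $X$ is invertible, and

$${\rm Tr}\log_+\frac1{2|X|}=\int_0^{1/2}N(s)\frac{ds}s\le(2+\log8)\,N(\tfrac12)\le4(2+\log8)\,{\rm Tr}(|X|-1)^2.$$

Together with (20) and $3+8(2+\log8)<36$, this gives (19).

Now let $\phi$ be an arbitrary field and fix $x$. Apply (19) to the constant field with value $\phi(x)$. Its singular values are $(1+w_k^2\eta(x))^{1/2}$, each taken twice. Integrating the resulting inequality over $x$ gives $\mathcal W\le36\,\mathcal P$. With (15) and (16), we obtain for every field

$$\mathcal A+\mathcal W\le(4+36\cdot160)\,\mathcal D\le6000\,\mathcal D.\tag{21}$$

*Step 5: Conclusion.* Take $r=r_0$. The derivative of $V_{\rm BCS}$ with respect to $\rho^2$ at this point is $\kappa m$. Hence $m\ge0$ and $mr_0=0$. By (9) and (10),

$${\rm Re}\,V-V_{\min}=m\int|\phi|^2+\mathcal D,\qquad\mathcal G=m\int|\phi|^2+\mathcal A+\mathcal W.\tag{22}$$

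So (21) gives (5), and (15) gives the first bound in (7).

For the second bound we may assume $\Delta>0$. From $\Delta w_k\le1$ we get $1+(1+w_k^2\eta)^{1/2}\le2(|\psi|+\Delta)/\Delta$. It follows that

$$F(w_k^2\eta)=\frac{w_k^4\eta^2}{\big(1+(1+w_k^2\eta)^{1/2}\big)^2}\ge\tfrac14w_k^4\Delta^2(|\psi|-\Delta)^2.$$

Therefore $\mathcal P\ge\frac14\beta_0\int(|\phi|-r_0)^2$, and (16) completes the proof. ∎

**Theorem 2:** *Let $\nu\ge\max(1,\Delta)$. Then (6) holds for every time-independent field. It also holds for every field with $\sup_x|\phi(x)-r_0e^{i\theta}|\le r_0/2$ for some $\theta$.*

**Proof:** We keep the notation above, with $r\ge0$ arbitrary. We first show that every field satisfies

$$\|R\|_2^2\le27\,(\mathcal A+\mathcal W).\tag{23}$$

For $\tau>0$, the operator Jensen inequality gives $-\tau P|\psi|^2P\le\log(Pe^{-\tau|\psi|^2}P)$. Monotonicity of ${\rm Tr}\exp$ and the Golden–Thompson inequality then yield

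$${\rm Tr}_{\mathcal H}\,e^{-\tau(|a|^2+P|\psi|^2P)}\le\frac1\kappa\sum_{k\in M}\int e^{-\tau(|a_k|^2+|\psi(x)|^2)}dx.$$

Integrating by means of $\log y=\int_0^\infty(e^{-\tau}-e^{-\tau y})\,d\tau/\tau$, we find

$$\log\det(1+Y)\ge\frac1\kappa\sum_{k\in M}\int\log(1+w_k^2\eta).$$

Since ${\rm Tr}\,Y=\kappa^{-1}\sum_k\int w_k^2\eta$, this implies

$${\rm Tr}\,F(Y)\le{\rm Tr}\,J(Y)\le\mathcal W.\tag{24}$$

We compare $X$ with

$$Z=\begin{pmatrix}\hat a&-\bar\psi w\\\psi w&\hat a^*\end{pmatrix},$$

regarding both as maps from $\mathcal H\oplus\mathcal H$ to $L^2(\Lambda)\oplus L^2(\Lambda)$. By (12) and (15),

$$\|Z-X\|_2^2=\sum_{k,p\in\Gamma}(w_k+w_p)\big(\sqrt{w_k}-\sqrt{w_p}\big)^2|\psi_{kp}|^2\le2K\le2\mathcal A.\tag{25}$$

A direct computation gives

$$Z^*Z-1=\begin{pmatrix}Y&O^*\\O&Y\end{pmatrix},\qquad O_{kp}=w_kw_p(a_k-a_p)\psi_{kp}.$$

By (14), $\|O\|_2^2\le2\mathcal A$. So the off-diagonal part has Hilbert–Schmidt norm at most $2\sqrt{\mathcal A}$.

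The function $\ell(y)=\sqrt{1+|y|}-1$ has Lipschitz constant $\frac12$. It satisfies $\ell\le\sqrt F\le(1+\sqrt2)\,\ell$ on $[-1,\infty)$. The Hoffman–Wielandt inequality and (24) therefore give

$$\big\||Z|-1\big\|_2\le(1+\sqrt2)\,\|\ell(Z^*Z-1)\|_2\le(1+\sqrt2)\big(\sqrt{2\mathcal W}+\sqrt{\mathcal A}\big).$$

By Mirsky's inequality and (25),

$$\|R\|_2\le(2+\sqrt2)\sqrt{\mathcal W}+(1+2\sqrt2)\sqrt{\mathcal A}.$$

Now (23) follows from the Schwarz inequality, since $15+8\sqrt2<27$.

For a time-independent field, (19) gives $S\le18\|R\|_2^2$. If instead $\sup|\phi-re^{i\theta}|\le r/2$, then $X$ is within operator norm $\frac12$ of the unitary matrix belonging to the constant field $re^{i\theta}$. Its singular values are then at least $\frac12$, and (20) gives $S\le\frac32\|R\|_2^2$. In both cases

$$\mathcal D=K+S\le\mathcal A+18\cdot27\,(\mathcal A+\mathcal W)\le500\,(\mathcal A+\mathcal W).\tag{26}$$

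For $r=r_0$, (22) turns this into (6). ∎

**Theorem 3:** *Let the matrix $U_0$ be symmetric and positive semidefinite, with strictly positive entries. If $\big\||C|U_0|C|\big\|\le1$, put $\Delta_k=0$. Otherwise the gap equation*

$$\Delta_k=\frac1\kappa\sum_{p\in M}U(k-p)\,\frac{\Delta_p}{|a_p|^2+\Delta_p^2}\tag{27}$$

*has exactly one strictly positive solution $(\Delta_k)$. In both cases, the global minima of ${\rm Re}\,V_U$ are exactly the matrices $\Phi_{kp}=e^{i\theta}\Delta_k\delta_{kp}$. With $E_k^2=|a_k|^2+\Delta_k^2$, every $\Phi$ satisfies*

$${\rm Re}\,V_U(\Phi)-\min{\rm Re}\,V_U\ \ge\ \frac1{10}\sum_{k,p\in M}\Big|\frac{a_k}{E_k^2}-\frac{a_p}{E_p^2}\Big|^2|\Phi_{kp}|^2.\tag{28}$$

**Proof:** Suppose first that $\big\||C|U_0|C|\big\|>1$. Minimize $\sum_k(z_k|a_k|^2-\log z_k)$ over $z\in(0,\infty)^M$, subject to $\sigma(z):=\|z^{1/2}U_0z^{1/2}\|\le1$. A minimizer exists because the function is coercive. The only unconstrained critical point, $z=|a|^{-2}$, violates the constraint. Hence $\sigma(z)=1$ at the minimizer.

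By Perron–Frobenius, $\sigma$ is a simple eigenvalue with a positive normalized eigenvector $\zeta$. It is therefore smooth, and $\partial\sigma/\partial z_k=\zeta_k^2/z_k$ at the minimizer. The Lagrange condition reads

$$1/z_k=|a_k|^2+\tau\zeta_k^2/z_k$$

with some $\tau>0$. Put $\Delta_k=(\tau/z_k)^{1/2}\zeta_k$. Then $z_k=E_k^{-2}$, and the eigenvalue equation for $\zeta$ becomes (27).

Now let $\Delta$ be any positive solution, or zero in the first case of the theorem, and put $w_k=1/E_k$. Then $\|wU_0w\|\le1$. In the first case this is the hypothesis. In the second, $w\Delta$ is a positive eigenvector with eigenvalue 1.

Define $X$ and $S$ as in Step 1 above. Formulas (11) and (13) remain valid for an arbitrary matrix $\Phi$ and for $k$-dependent $\Delta$. Since $\langle\Delta,U_0^{-1}\Delta\rangle=\sum_k\Delta_k^2w_k^2$, we obtain

$${\rm Re}\,V_U(\Phi)-V_U(\Delta)=\sum_qI_q+\frac12\sum_{k,p\in M}(w_k-w_p)^2|\Phi_{kp}|^2+S,\tag{29}$$

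where

$$I_q=\langle\Phi^q,U_q^{-1}\Phi^q\rangle-\frac12\sum_{k\in M_q}(w_k^2+w_{k-q}^2)|\Phi^q_k|^2.$$

Let $\sigma_q$ be the norm of the principal submatrix of $wU_0w$ indexed by $M_q$. Writing $\Phi^q=U_q^{1/2}\xi$ with $\xi$ in the range of $U_q$, one sees that

$$\sum_{k\in M_q}w_k^2|\Phi_k^q|^2\le\sigma_q\langle\Phi^q,U_q^{-1}\Phi^q\rangle.$$

The kernel depends only on $k-k'$, and $M_q-q=M_{-q}$. So the same bound holds with $w_{k-q}$ and $\sigma_{-q}$ in place of $w_k$ and $\sigma_q$. Hence

$$I_q\ge\big(1-\tfrac12\sigma_q-\tfrac12\sigma_{-q}\big)\langle\Phi^q,U_q^{-1}\Phi^q\rangle\ge0.$$

All terms in (29) are nonnegative, so $e^{i\theta}\Delta$ is a global minimum.

Conversely, at a global minimum all these terms vanish. For $q\ne0$ the sets $M_{\pm q}$ are proper subsets of the finite set $M$, so $\sigma_{\pm q}<1$. This forces $\Phi^q=0$, and $\Phi$ is diagonal. Then $S=0$ gives $|\Phi_{kk}|=\Delta_k$, which settles the case $\Delta=0$.

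For $\Delta>0$, the equality $I_0=0$ makes $w\Phi^0$ an eigenvector of $wU_0w$ with eigenvalue 1. By simplicity, $\Phi^0=e^{i\theta}\Delta$. The argument applies to every positive solution of (27), so that solution is unique.

Finally, if $w_k\ge w_p$, then

$$|w_k\hat a_k-w_p\hat a_p|\le(w_k-w_p)+\sqrt{w_kw_p}\,|\hat a_k-\hat a_p|.$$

By symmetry and the Schwarz inequality, for all $k,p\in M$,

$$|w_k\hat a_k-w_p\hat a_p|^2\le10\Big[\tfrac12(w_k-w_p)^2+\tfrac18w_kw_p|\hat a_k-\hat a_p|^2\Big].$$

Together with (29) and (13), this proves (28). ∎

## III. The Effective Potential in an External Pair Field

We return to the delta interaction and add a source for Cooper pairs. After a constant phase rotation of the field, and up to an additive constant, the potential derived in [1, Section III] is

$$V_h(\phi)=V(\phi)-2h\,{\rm Re}\int_\Lambda\phi(x)\,dx,\qquad h>0.\tag{30}$$

Write $m(r)=1-\frac\lambda\kappa\sum_{k\in M}(|a_k|^2+\lambda r^2)^{-1}$. The function $r\,m(r)$ is nonpositive on $[0,r_0]$, and it increases strictly from $0$ to $\infty$ on $[r_0,\infty)$. So there is exactly one $r_h>0$ with $r_h\,m(r_h)=h$.

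For $z\in\mathbb C$, let $V_h(z)$ denote the value of (30) on the constant field $z$. Form $\alpha_q$ with $\Delta=gr_h$, and put

$$\mathcal G_h(\phi)=\sum_q\alpha_q|\phi_q|^2+\frac1\kappa\int_\Lambda\big[V_h(\phi(x))-V_h(r_h)\big]dx.$$

**Corollary:** *(i) For every field,*

$${\rm Re}\,V_h(\phi)-V_h(r_h)\ \ge\ \frac h{r_h}\int_\Lambda|\phi(x)-r_h|^2dx+\frac14\sum_q\alpha_q|\phi_q|^2.$$

*(ii) Let $\nu\ge\max(1,gr_h)$. Then ${\rm Re}\,V_h(\phi)-V_h(r_h)$ is at least $\mathcal G_h(\phi)/6000$ for every field. It is at most $500\,\mathcal G_h(\phi)$ for every time-independent field.*

**Remark:** Part (i) contains the uniqueness of the minimum proved in [1]. The mass term $h/r_h$ appears there in the Taylor expansion. Here it holds globally, with the same coefficient.

**Proof:** Use (9) and (10) with $r=r_h$, so that $m=h/r_h>0$. We have

$$m(|\phi|^2-r_h^2)-2h\,{\rm Re}(\phi-r_h)=m|\phi-r_h|^2.$$

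Therefore

$${\rm Re}\,V_h(\phi)-V_h(r_h)=m\int|\phi-r_h|^2+\mathcal D,\qquad\mathcal G_h=m\int|\phi-r_h|^2+\mathcal A+\mathcal W.$$

Part (i) follows from (15). Part (ii) follows from (21) and (26), which were proved for arbitrary $r$. ∎

## References

[1] D. Lehmann, *The Global Minimum of the Effective Potential of the Many-Electron System with Delta-Interaction*, Rev. Math. Phys. 12, 2000; arXiv:math-ph/9810009. Theorem and section numbers refer to the arXiv version.

[2] R. L. Frank, C. Hainzl, R. Seiringer, J. P. Solovej, *Microscopic Derivation of Ginzburg–Landau Theory*, J. Amer. Math. Soc. 25, 2012, 667–713.

[3] C. Hainzl, R. Seiringer, *The Bardeen–Cooper–Schrieffer Functional of Superconductivity and its Mathematical Properties*, J. Math. Phys. 57, 2016, 021101.

[4] A. Deuchert, A. Geisinger, C. Hainzl, M. Loss, *Persistence of Translational Symmetry in the BCS Model with Radial Pair Interaction*, Ann. Henri Poincaré 19, 2018; arXiv:1612.03303.

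[5] R. L. Frank, C. Hainzl, D. H. Ou Yang, *From Bogoliubov–de Gennes to Ginzburg–Landau: Critical Points Near $T_c$ in the Non-Magnetic Case*, arXiv:2605.26008, 2026.

[6] E. A. Yuzbashyan, B. L. Altshuler, *Migdal–Eliashberg Theory as a Classical Spin Chain*, arXiv:2205.06442, 2022.

[7] D. Rens, *Hidden Convexity of the Eliashberg Condensation Energy: Existence, Uniqueness and Continuity of the Superconducting State*, arXiv:2611.21773, 2026, and the concurrent work described there.

[8] C. Kopper, J. Magnen, V. Rivasseau, *Mass Generation in the Large N Gross–Neveu Model*, Commun. Math. Phys. 169, 1995, 121–180.

[9] S. Fabbri, L. Goller, *Chiral Long-Range Order in three Euclidean Lattice Gross–Neveu Models*, arXiv:2606.13075, 2026.

[10] F. A. Berezin, *Covariant and Contravariant Symbols of Operators*, Math. USSR Izv. 6, 1972, 1117–1151; E. H. Lieb, *The Classical Limit of Quantum Spin Systems*, Commun. Math. Phys. 31, 1973, 327–340.

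[11] R. Bhatia, *Matrix Analysis*, Springer, 1997; R. A. Horn, C. R. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press, 2013.
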